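\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ff}{\mathrm{f}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rel}{rel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{On relations between $\Omega$-classes in the Chow ring via sections of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

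\begin{document}

\begin{abstract}
Borot, Karev and Lewa\'nski showed that certain linear combinations of integrals of the classes $\Omega^{(r,s)}$ vanish. We prove that these identities are the zero-dimensional part of tautological relations in the Chow ring of $\MM_{g,n}$, valid in an explicit range of dimensions. We extend the genus-dependent relations to all $s\geq -r$; for $2s\geq r$ they hold in every degree. For $s\geq 0$ our bounds are attained, and the conditions on $(r,s)$ cannot be weakened. We also obtain, for all $s\geq -r$, a vanishing criterion for single integrals which contains both criteria of Johnson--Pandharipande--Tseng. The proofs rest on a dimension count for spaces of sections of $r$-th roots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: $\Omega$-classes and their vanishing}

The class $\Omega^{(r,s)}_{g;a_1,\ldots,a_n}$ is built from the cohomology of the $r$-th roots of $\omega_{\log}^{s}(-\sum_i a_ip_i)$, and Chiodo's formula \cite{Chi2} expresses it in the tautological ring of $\MM_{g,n}$. For $r=s=1$ it is the Hodge class in the ELSV formula for Hurwitz numbers \cite{ELSV}. Johnson, Pandharipande and Tseng \cite{JPT} extended that formula to arbitrary $r$ with $s=0$, or equivalently $s=r$. They found that the resulting integrals vanish under a negativity condition together with a boundedness condition, and also under a strong negativity condition alone. Boundedness was removed in \cite{BDKLM}, at the price of replacing the integral by a linear combination of integrals.

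\medskip

By deforming spectral curves, Borot, Karev and Lewa\'nski \cite{BKL} obtained two kinds of generalisation: genus-independent relations when $s$ divides $r$, and genus-dependent relations when $0<s<r$. They also asked for a version of the theorem of \cite{JPT} for general $s$, and reported numerical vanishings for negative $s$, none of them with $s<-r$. All these statements concern intersection numbers.

\subsection{Main results}

We lift both kinds of relations to the Chow ring. The strategy has three steps.
\begin{itemize}
\item[(i)] Each linear combination comes from one product of Chern classes on a moduli space where some markings may collide.
\item[(ii)] In high degree this product is carried by the space of sections of a line bundle of negative degree. Every such section vanishes on a subcurve.
\item[(iii)] This subcurve moves in families whose dimension is bounded below, so there is no contribution in small dimension.
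\end{itemize}

Fix $g\geq0$ and positive integers $\mu=(\mu_1,\ldots,\mu_n)$ with $n\geq1$, and put $\chi=2g-2+n$. In Theorems~\ref{th:A} and~\ref{th:B} we assume $\chi\geq0$, and $\MM_{0,2}$ stands for a point. With the notation of Section~\ref{sec:not}, we set
\begin{equation}\label{eq:Xi}
\Xi_g(\mu;b_1,\ldots,b_h)=\frac{\Omega^{(r,s)}_{g;\overline{-\mu_1},\ldots,\overline{-\mu_n},\overline{b_1},\ldots,\overline{b_h}}}{\prod_{i=1}^n\left(1-\frac{\mu_i}{r}\psi_i\right)}\in A_*(\MM_{g,n+h}),
\end{equation}
and we write $\ff$ for the forgetful maps to $\MM_{g,n}$. The range of our relations is controlled by the following number. For $s\geq 0$, $\delta\geq1$ and integers $k_1,\ldots,k_\ell\leq r$, let
\begin{equation}\label{eq:w}
w_{r,s}(k,\delta)=\min\big\{h\geq0\ \big|\ \text{some $h+\delta$ entries of $k$ have sum}>r\delta+(2h+1)s\big\},
\end{equation}
with $\min\emptyset=\infty$. As $k_j\leq r$, we have $w_{r,s}(k,\delta)\geq1$, and deleting entries shows that it is non-decreasing in $\delta$.

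\medskip

We begin with the divisible case.

\begin{mainthm}[Section~\ref{sec:first}]\label{th:A}
Let $r=ds$ with $d\geq1$ and $s\geq2$. Take $\nu\in\{1,\ldots,s-1\}^\ell$ such that $\delta=\ell-(|\mu|+|\nu|)/s$ is a positive integer, and put $w=w_{s,0}(s-\nu,\delta)$. Then the class
$$
\mathsf A_g(\mu,\nu)=\sum_{\substack{\JJ\in\Pi_\ell\\ \nu_J<s\ \text{for all}\ J\in\JJ}}\ \prod_{J\in\JJ}\Big(-\frac1d\Big)^{|J|-1}\Big[\frac{s-\nu_J}{s}\Big]_{|J|-1}\cdot\ff_*\,\Xi_g\big(\mu;(s-\nu_J)_{J\in\JJ}\big)
$$
in $A_*(\MM_{g,n})$ vanishes in every dimension $e$ such that $(3d-2)e\leq3w$.
\end{mainthm}

The case $e=0$ is \cite[Theorem A]{BKL}, under the hypothesis derived in Section 3.4 of that paper and up to the factor $d^\ell/|\mathrm{Aut}(\nu)|$. Since $w>\delta/(s-1)$, the range of dimensions grows at least linearly with $\delta$.

\medskip

The second family needs no divisibility. Define power series $\Phi_b(u)$ for $b\in\mathbb Z$ by
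\begin{equation}\label{eq:Phi}
\Phi_b=1\quad\text{for }0\leq b<r,\qquad\qquad\Phi_{b+r}(u)=\Big(1+\frac br u\Big)\Phi_b(u).
\end{equation}

\begin{mainthm}[Section~\ref{sec:second}]\label{th:B}
Let $r\geq1$, $s\geq-r$ and $\ell\geq0$. Take integers $k_1,\ldots,k_\ell\leq r$ such that $\delta=(|k|-|\mu|-s\chi)/r$ is a positive integer, and set
$$
\mathsf B_g(\mu,k)=\sum_{\JJ\in\Pi_\ell}\ff_*\Big(\Xi_g\big(\mu;(s+k_J)_{J\in\JJ}\big)\prod_{J\in\JJ}\big[(-\psi_J)^{1-|J|}\,\Phi_{s+k_J}(\psi_J)\big]_+\Big)\in A_*(\MM_{g,n}).
$$
\begin{itemize}
\item[(i)] Let $\hat k$ be $k$ followed by $\chi$ entries equal to $-s$. Then $\mathsf B_g(\mu,k)$ vanishes in every dimension $e<w_{r,0}(\hat k,\delta)$. In particular its integral is zero.
\item[(ii)] Assume $s\geq0$ and put $w=w_{r,s}(k,\delta)$. Then $\mathsf B_g(\mu,k)$ vanishes in every dimension $e\leq3w$. If $g\leq w$, the whole class is zero. This is the case in every genus if $k_j\leq2s$ for all $j$.
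\end{itemize}
\end{mainthm}

Suppose that $s\geq 0$ and $k_j=r-\tau_j$ with $\max(s,1)\leq\tau_j<r$. Then $\Phi_{s+k_J}$ is a polynomial of degree at most $|J|-1$, with equality exactly when $\tau_J<r+s$. Thus
\begin{equation}\label{eq:Bsimple}
\mathsf B_g(\mu,k)=\sum_{\substack{\JJ\in\Pi_\ell\\ \tau_J<r+s\ \text{for all}\ J\in\JJ}}\ \prod_{J\in\JJ}(-1)^{|J|-1}\Big[\frac{r+s-\tau_J}{r}\Big]_{|J|-1}\cdot\ff_*\,\Xi_g\big(\mu;(r+s-\tau_J)_{J\in\JJ}\big),
\end{equation}
and $\delta\geq1$ reads $s\chi+|\mu|+|\tau|\leq r(\ell-1)$. In dimension zero this gives the relations of \cite{BDKLM} for $s=0$. For $s>0$ it gives \cite[Theorems B and C]{BKL}, with the corrections explained in Section~\ref{sec:comments}. When $r\leq3s$, the class \eqref{eq:Bsimple} is zero in all degrees.

\medskip

One might hope that all these relations hold in every degree and for every $(r,s)$. They do not, and the bounds above are attained.

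\begin{mainthm}[Section~\ref{sec:optimal}]\label{th:C}
\leavevmode
\begin{itemize}
\item[(i)] Let $s\geq0$, $\delta\geq1$ and $0<k_j<r$, and suppose that $w=w_{r,s}(k,\delta)$ is finite. Let $k'$ consist of the $w+\delta$ largest entries of $k$, and let $\mu$ have the single part $|k'|-r\delta-(2w+1)s$. Then $\mathsf B_{w+1}(\mu,k')$ is non-zero in dimension $3w+1$.
\item[(ii)] For all $d\geq1$, $s\geq2$ and $g\geq3$, there are $\mu,\nu$ as in Theorem~\ref{th:A} such that $\mathsf A_g(\mu,\nu)$ is non-zero in a dimension $e$ with $(3d-2)e=3w+1$.
\item[(iii)] If $s<-r$, some class $\mathsf B_g(\mu,k)$ with $\delta\geq1$ has non-zero integral.
\item[(iv)] If $s\geq2$ does not divide $r$, there are $\mu$ and $\nu\in\{1,\ldots,s-1\}^\ell$ with $|\mu|+|\nu|<s\ell$ and $\nu_i+\nu_j\geq s$ for $i\neq j$, such that $\int\Xi_0(\mu;s-\nu)\neq0$.
\end{itemize}
\end{mainthm}

In particular, for $s\geq0$ and $0<K<r$, the classes $\mathsf B_g(\mu,k)$ with $\delta\geq1$ and all $k_j\leq K$ are all zero if and only if $K\leq2s$. Part (iv) proves, for every such pair $(r,s)$, a failure observed numerically in \cite[Section 3.4]{BKL}.

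\medskip

Our last result concerns single integrals. An \emph{$M$-packing} of $\tau=(\tau_1,\ldots,\tau_\ell)$ is a set partition $\JJ\in\Pi_\ell$ in which every block with at least two elements satisfies $\tau_J<M$.

\begin{mainthm}[Section~\ref{sec:single}]\label{th:D}
Let $b_1,\ldots,b_\ell\geq0$ and $\chi+\ell>0$, and suppose that $\int_{\MM_{g,n+\ell}}\Xi_g(\mu;b)\neq0$.
\begin{itemize}
\item[(i)] If $s\geq-r$ and $b_j\leq\min(r,r+s)$ for all $j$, then $\tau=r+s-b$ has an $(r+s)$-packing with at most $(s\chi+|\mu|+|\tau|)/r$ blocks.
\item[(ii)] If $s\geq1$ divides $r$ and $b_j\leq s$ for all $j$, then $\nu=s-b$ has an $s$-packing with at most $(|\mu|+|\nu|)/s$ blocks.
\end{itemize}
\end{mainthm}

For $s=0$, part (i) contains both vanishing criteria of \cite{JPT}. It therefore gives the extension to general $s$ asked for in \cite[Section 6]{BKL}.

\subsection{Comments}\label{sec:comments}

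The arXiv version of \cite{BKL} prints its last two relations differently from \eqref{eq:Bsimple}. Its Theorem B omits the blocks with $\tau_J\in\{1,r\}$. Its Theorem C has no signs, and has the bound $(r+s)\ell-r$ in place of $r(\ell-1)$. A correction is needed: the data $(r,s)=(2,1)$, $g=0$, $\mu=(1,1,1)$, $\tau=(2^6)$ satisfy the printed hypotheses of that Theorem C, whereas the string equation gives $\int\Xi_0(\mu;1^6)=\frac12(\frac32)^6$. Our proofs do not use the results of \cite{BKL}.

\medskip

Tautological relations have been extracted from $\Omega$-classes by rank considerations when the root has no sections \cite{Cla,CGG}, and by virtual localisation \cite{BLS}. Our roots do have sections over the boundary. The closest argument we know is that of M\"oller and Prado \cite[Section 2]{MP}. For roots of degree zero, they write Chern classes on the projectivised space of sections and discard boundary terms by counting dimensions, in order to prove monomiality in $r$. In Proposition~\ref{prop:support} we deform the root in the Picard scheme, which removes all excess dimension from such a count and allows us to treat every degree. Wall-crossing for colliding markings is a known technique, see \cite{BC,RR} in genus zero and \cite{Zho} for Landau--Ginzburg theory in all genera; we prove the version we need. Raising a section to a power to bound the degree of a class, as in Section~\ref{sec:first}, is in the spirit of the construction of Witten's class in \cite{PV}.

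\medskip

Theorem~\ref{th:C} does not say that every individual class is non-zero just beyond our range, and we do not claim that the range in Theorem~\ref{th:B}(i) is optimal for $s<0$. We do not treat the relation of \cite[Section 4.5]{BKL} which mixes the two families when $s\geq2$.

\subsection{Notation}\label{sec:not}

We work over $\mathbb C$, with Chow groups with rational coefficients \cite{Ful,Vis}. A class \emph{vanishes in dimension $e$} if its component in $A_e$ is zero. We write $c(E;u)=\sum_iu^ic_i(E)$.

The residue of $a$ modulo $r$ is $\overline a\in\{0,\ldots,r-1\}$. For a tuple $k$, we put $k_J=\sum_{j\in J}k_j$ and denote by $|k|$ the sum of all entries. The set of partitions of $\{1,\ldots,\ell\}$ into non-empty blocks is $\Pi_\ell$. When markings are indexed by blocks, $\psi_J$ is the cotangent class at the marking $J$. Finally, $[x]_t=x(x+1)\cdots(x+t-1)$, and $[\,\cdot\,]_+$ discards the negative powers of a formal Laurent series.

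\section{Roots on weighted curves and their sections}\label{sec:background}

\subsection{Definition of the classes}

Let $N\geq1$ and take weights $\lambda\in(0,1]^N$ with $2g-2+|\lambda|>0$. Hassett's space $\MM_{g,\lambda}$ \cite{Has} parametrises nodal curves with smooth markings $x_1,\ldots,x_N$ such that $\omega(\sum\lambda_ix_i)$ is ample, where the markings in $J$ may coincide only if $\lambda_J\leq1$.

Given $m\in\mathbb Z^N$ with $|m|\equiv(2g-2)s \bmod r$, let $\RR$ be the stack of such curves, endowed with a balanced orbifold structure of order $r$ at every node and with a root
$$
L^{r}\cong\omega^{s}\Big(-\sum_im_ix_i\Big).
$$
It is a smooth and proper Deligne--Mumford stack, and $\epsilon:\RR\to\MM_{g,\lambda}$ is flat and quasi-finite of degree $r^{2g-1}$; see \cite{Chi1}, and \cite{RR,Zho} for weighted markings. We denote by $\pi$ the universal curve and by $\LL$ the universal root.

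A line bundle is \emph{admissible} if it has the form $\FF=\LL^\alpha\otimes\omega^\beta(\sum\gamma_ix_i)$ with integers $\alpha,\beta,\gamma_i$. It is then an $r$-th root of a bundle $\omega^{s'}(-\sum m'_ix_i)$, and we call $s'+m'_J$ its \emph{type} along $J$. The type of $\LL$ is $b_J=s+m_J$.

If all weights are $1$ and $a_i=s+m_i$, then by definition $\Omega^{(r,s)}_{g;a}=\epsilon_*c(-R\pi_*\LL)$. This class is taken to be zero when the congruence on $m$ fails. At a marking $x$ of weight $1$ and type $a$ we have $c_1(\FF|_x)=a\psi/r$, so that
\begin{equation}\label{eq:shift}
c\big(-R\pi_*\FF(-x)\big)=\Big(1+\frac ar\psi\Big)\,c(-R\pi_*\FF),\qquad\qquad\Omega^{(r,s)}_{g;a}=\Omega^{(r,s)}_{g;\overline a}\prod_i\Phi_{a_i}(\psi_i).
\end{equation}

\begin{theorem}\cite{Chi2}\label{th:Chiodo}
If all weights are $1$ and $0\leq a_j<r$, then
$$
(i+1)!\,\ch_i(R\pi_*\LL)=B_{i+1}\big(\tfrac sr\big)\kappa_i-\sum_{j}B_{i+1}\big(\tfrac{a_j}r\big)\psi_j^i+\frac r2\sum_{a=0}^{r-1}B_{i+1}\big(\tfrac ar\big)\,\jmath_{a*}\frac{(\psi')^i-(-\psi'')^i}{\psi'+\psi''}.
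$$
Here $B_{i+1}$ is the Bernoulli polynomial, $\jmath_a$ is the boundary map for a node with a chosen branch of type $a$, and $\psi',\psi''$ are the cotangent classes of the two branches.
\end{theorem}

Since $B_{i+1}(1)=B_{i+1}(0)$ for $i\geq1$, tensoring a root with $s=0$ by $\omega_{\log}$ does not change these Chern classes.

\medskip

We study two classes on $\RR$. The second is defined only when $r=ds$ with $d\geq 1$:
\begin{equation}\label{eq:classes}
\mathsf C=c(-R\pi_*\LL),\qquad\mathsf C'=\mathsf C\cdot c\big(R\pi_*\LL^d-R\pi_*\QQ;\tfrac1d\big),\qquad\text{where }\QQ=\LL^d\otimes\omega^{-1}\Big(-\sum_ix_i\Big).
\end{equation}
The types of $\LL^d$ and $\QQ$ along $J$ are $db_J$ and $db_J+r(|J|-1)$. Accordingly we introduce
\begin{equation}\label{eq:G}
G_J(u)=\Phi_{b_J}(u),\qquad G'_J(u)=\Phi_{b_J}(u)\,\frac{\Phi_{db_J+r(|J|-1)}(u/d)}{\Phi_{db_J}(u/d)}=\Phi_{b_J}(u)\prod_{i=0}^{|J|-2}\Big(1+\frac{b_J+is}{r}u\Big).
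\end{equation}

\subsection{Colliding markings}

Suppose that all blocks of $\JJ\in\Pi_N$ satisfy $\lambda_J\leq1$. Let $\rho_\JJ:\MM_{g,|\JJ|}\to\MM_{g,\lambda}$ be the map which places all the points of a block at the corresponding marking and then stabilises.

\begin{proposition}\label{prop:wall}
Summing over these set partitions, we have
$$
\epsilon_*\mathsf C=\sum_\JJ\rho_{\JJ*}\Big(\Omega^{(r,s)}_{g;(\overline{b_J})_{J\in\JJ}}\prod_{J\in\JJ}\big[(-\psi_J)^{1-|J|}G_J(\psi_J)\big]_+\Big).
$$
The same formula holds for $\mathsf C'$, with $G'_J$ in place of $G_J$.
\end{proposition}

\begin{proof}
We first cross a single wall $\lambda_J=1$, with $|J|\geq2$. Let $\rho:\MM^+\to\MM^-$ be the reduction map from the side $\lambda_J>1$ to the side $\lambda_J<1$. Let $\imath:\Delta\hookrightarrow\MM^-$ be the locus where the points of $J$ coincide. It is the Hassett space in which they are merged into one point of weight $1$. The map $\rho$ is an isomorphism away from $\Delta$. Over $\Delta$ lies the divisor
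$$
\jmath:E=\Delta\times\mathbb P^{|J|-2}\hookrightarrow\MM^+
$$
of curves with a rational tail carrying $J$. Let $\psi$ and $h$ be the cotangent classes at the node, on the main side and on the tail respectively. Then $h$ is the hyperplane class, and the class of $E$ restricts to $-\psi-h$, which we also denote by $E$.

Let $T$ be the divisor of these tails in the coarse universal curve. On $\RR^+$ and its universal curve, $E$ and $T$ pull back to $r\mathcal E$ and $r\mathcal T$, for reduced Cartier divisors $\mathcal E$ and $\mathcal T$. Under the contraction of the tails, $\omega$ pulls back to $\omega(-T)$, and $\OO(x_i)$ pulls back to $\OO(x_i+T)$ for $i\in J$. The bundle $\LL^+(-b_J\mathcal T)$ is trivial on the tails, so it descends to a root on the contracted curve. This defines $\tilde\rho:\RR^+\to\RR^-$. For an admissible bundle of type $b$ along $J$ we get $\FF^+=\FF^-(b\mathcal T)$, omitting the pullback.

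We compare the two bundles through the quotients $\FF^-(i\mathcal T)|_{\mathcal T}$. The bundle $\FF^-|_{\mathcal T}$ comes from a line bundle on $\mathcal E$ with first Chern class $b\psi/r$. The bundle $\OO(\mathcal T)|_{\mathcal T}$ is $\pi^*\OO(\mathcal E)$ twisted down by the orbifold node. Writing $\infty$ for the node on the coarse tail, Grothendieck--Riemann--Roch for $\mathcal E\subset\RR^+$ gives
$$
\ch R\pi_*\big(\FF^-(i\mathcal T)|_{\mathcal T}\big)=\epsilon^*\jmath_*\Big(e^{b\psi/r}\,\frac{e^{iE/r}-e^{(i-1)E/r}}{E}\,\ch R\pi_*\OO_T\big(-\lceil i/r\rceil\infty\big)\Big).
$$
Moreover, $\ch R\pi_*\OO_T(a\infty)$ equals $\sum_{j=0}^ae^{-jh}$ for $a\geq0$ and $-\sum_{j=1}^{-a-1}e^{jh}$ for $a<0$. We add these terms for $1\leq i\leq b$ if $b\geq0$, and subtract them for $b<i\leq0$ if $b<0$. For each $j$ the sum over $i$ telescopes, and we find
$$
\ch(-R\pi_*\FF^+)=\tilde\rho^*\ch(-R\pi_*\FF^-)+\epsilon^*\jmath_*\frac{\varphi_b(-h)-\varphi_b(\psi)}{E},
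$$
where
$$
\varphi_b(u)=\sum_{1\leq j<b/r}e^{(b/r-j)u}-\sum_{0\leq j<-b/r}e^{(b/r+j)u}.
$$
The total Chern class with Chern character $\varphi_b$ is $\Phi_b$. By the self-intersection formula, $F\mapsto\jmath_*(F/E)$ is a graded multiplicative map on the ideal $(E)\subset\mathbb Q[[\psi,h]]$. Therefore
$$
\mathsf C^+=\tilde\rho^*\mathsf C^-\cdot\epsilon^*\Big(1+\jmath_*\frac{G_J(-h)-G_J(\psi)}{(-h-\psi)\,G_J(\psi)}\Big).
$$
Multiplying the identities for $\LL$, $\LL^d$ and $\QQ$ gives the same equation for $\mathsf C'$ and $G'_J$. The rest of the argument applies to both classes.

We have $\epsilon_*\tilde\rho^*=\rho^*\epsilon_*$, because $\epsilon$ is flat and $\RR^+\to\MM^+\times_{\MM^-}\RR^-$ is proper and birational. The coefficient of $h^{|J|-2}$ in $\frac{G_J(-h)-G_J(\psi)}{-h-\psi}$ is $-[(-\psi)^{1-|J|}G_J(\psi)]_+$. Pushing forward thus yields
\begin{equation}\label{eq:onewall}
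\epsilon_*\mathsf C^-=\rho_*\epsilon_*\mathsf C^++\imath_*\Big(\frac{\imath^*\epsilon_*\mathsf C^-}{G_J(\psi)}\,\big[(-\psi)^{1-|J|}G_J(\psi)\big]_+\Big).
\end{equation}

Now lower $\lambda$ slightly and generically, which does not change the moduli space, and raise it linearly to $(1,\ldots,1)$. Each $J$ with $|J|\geq2$ and $\lambda_J\leq1$ gives one wall, and these walls are met one at a time. Admissible bundles restrict to admissible bundles on $\Delta$, and cotangent classes at points of weight $1$ are compatible with $\rho^*$ and $\imath^*$. At the wall $J$ we can therefore apply \eqref{eq:onewall} to every term in which no point of $J$ has yet been merged. The other terms are unaffected. Each set partition $\JJ$ arises exactly once.

At the end, the term of $\JJ$ lives on $\MM_{g,|\JJ|}$. By \eqref{eq:shift}, the restricted class is $\prod_{J\in\JJ}G_J(\psi_J)$ times the class in which all types are reduced modulo $r$. For $\mathsf C$, the latter is the stated $\Omega$-class. For $\mathsf C'$, the reductions of $\LL^d$ and $\QQ$ differ by $\omega_{\log}$, so their contributions cancel by Theorem~\ref{th:Chiodo}.
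\end{proof}

\subsection{Principle of vanishing}\label{sec:principle}

Let $\Gamma$ be the dual graph of a $\lambda$-stable curve. Each vertex $v$ carries a Hassett space $\MM_v$, in which the half-edges have weight $1$. Let $\RR_\Gamma$ be the reduced fibre product of $\RR$ and $\prod_v\MM_v$ over $\MM_{g,\lambda}$, with its map $\iota_\Gamma:\RR_\Gamma\to\RR$. Restricting the root to the component $C_v$ gives a map $\RR_\Gamma\to\RR_v$. Here $\RR_v$ is the corresponding stack of roots over $\MM_v$, with orbifold points at the half-edges; it is quasi-finite over $\MM_v$. The restriction of an admissible bundle to $C_v$ is pulled back from $\RR_v$.

A \emph{coloured cycle} consists of such a graph, a decomposition $V_0\sqcup V_1$ of its vertices, and an integral closed substack $W\subseteq\RR_\Gamma$. Either $V_0$ or $V_1$ may be empty. Its class is $\iota_{\Gamma*}[W]$. Let $\phi:\RR_\Gamma\to\RR_1=\prod_{v\in V_1}\RR_v$ be the restriction map, and let $C_0,C_1$ be the subcurves given by $V_0,V_1$. We define
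\begin{equation}\label{eq:invariants}
\begin{gathered}
\rel W=\dim W-\dim\phi(W),\qquad\qquad D_0=\deg\omega\Big(\sum_ix_i\Big)\Big|_{C_0},\\
\deg_0\FF=\deg\FF|_{C_0}+\sum_{y\in C_0\cap C_1}(1-\age_y\FF).
\end{gathered}
\end{equation}
Here $\age_y\FF\in[0,1)$ is the fractional part of the order at $y$ of a local section of $\FF|_{C_0}$, orders being measured in a coordinate of the coarse curve. Degrees and ages are constant along $W$. Riemann--Roch reads
\begin{equation}\label{eq:RRoch}
\rk R\pi_*(\FF|_{C_0})=\rk R\pi_*\OO_{C_0}+\deg\FF|_{C_0}-\sum_{y\in C_0\cap C_1}\age_y\FF .
\end{equation}
It also holds on each connected component of $C_0$, so each of them contributes an integer to $\deg_0\FF$.

\begin{proposition}\label{prop:support}
For any admissible $\FF$, the class $c(-R\pi_*\FF)\cap[\RR]$ is a linear combination of classes of coloured cycles such that
$$
\deg_0\FF\leq\deg\FF\qquad\text{and}\qquad\rel W\geq D_0+\deg_0\FF.
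$$
\end{proposition}

The proof uses the following observation.

\begin{lemma}\label{lem:move}
Let $Z\to S$ be a dominant morphism of integral separated Deligne--Mumford stacks of finite type. Let $\alpha$ be an operation of degree $i$ on $S$, formed from Chern classes and refined Gysin maps. Then $\alpha\cap[Z]$ is represented by a cycle whose image in $S$ has dimension at most $\dim S-i$.
\end{lemma}

\begin{proof}
Choose a smooth variety with a proper, generically finite surjection to $S$. Replacing $S$ by it, and $Z$ by a component of the fibre product dominating $Z$, we may assume that $S$ is smooth. The graph $\gamma:Z\to Z\times S$ is then a regular embedding, and $[Z]=\gamma^!([Z]\times[S])$. As $\alpha$ commutes with Gysin maps and flat pullback, $\alpha\cap[Z]=\gamma^!\big([Z]\times(\alpha\cap[S])\big)$. This class is supported over any cycle representing $\alpha\cap[S]$.
\end{proof}

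\begin{proof}[Proof of Proposition~\ref{prop:support}]
Put $e_0=2g-2+N+\deg\FF=\dim\RR+\rk R\pi_*\FF$. In dimensions $e\geq e_0$ we use the graph with no edges and put its vertex in $V_0$. From now on $e<e_0$, and $i=e_0-1-e$.

\smallskip
\emph{The space of sections.} Let $\PP\to\RR$ be the relative Picard scheme of line bundles of multidegree zero on the coarse curve. It is smooth and separated of relative dimension $g$. Let $o$ be its zero section, and $\mathcal N$ the Poincar\'e bundle trivialised along $x_1$. Choose a complex of vector bundles $E_0\to E_1$ on $\PP$, with $E_0\neq0$, which computes $R\pi_*(\FF\otimes\mathcal N)$ after any base change.

In the bundle of lines $\mathbb P(E_0)$, the zero locus $X$ of $\OO(-1)\to E_1$ parametrises non-zero sections $\sigma$ of $\FF\otimes\mathcal N$ up to scale. It carries a localised top Chern class $[X]^{\rm vir}\in A_{e_0+g-1}(X)$. With $\xi=c_1(\OO(1))$, pushforward from $\mathbb P(E_0)$ sends
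\begin{equation}\label{eq:bundle}
\xi^i\,c_{\rm top}\big(E_1\otimes\OO(1)\big)\longmapsto c_{i+1+\rk E_1-\rk E_0}(E_1-E_0).
\end{equation}
So the component of $c(-R\pi_*\FF)$ of dimension $e$ is the pushforward of $\xi^i\cap o^![X]^{\rm vir}$. It suffices to treat $\xi^i\cap o^![Z]$ for an integral closed substack $Z\subseteq X$ of dimension $e_0+g-1$.

Let $\Gamma$ be the dual graph at the generic point of $Z$. Up to a non-zero factor, we may replace $Z$ by an integral closed substack of $X\times_\RR\RR_\Gamma$ mapping onto it. Let $V_0$ be the set of vertices on which the generic $\sigma$ is identically zero. Then $\sigma$ vanishes on $C_0$ over all of $Z$. Hence its restriction to $C_1$ is non-zero at every point of $Z$.

\smallskip
\emph{Restriction to $C_1$.} For each $v\in V_1$ choose a marking or half-edge $y_v$ of $C_v$. Let $\PP_1\to\RR_1$ be the product of the Picard schemes of multidegree zero of the coarse curves $C_v$, with Poincar\'e bundles $\mathcal N_v$ trivialised along $y_v$. Its zero section $o_1$ is a regular embedding of codimension $g_1=\sum_{v\in V_1}g_v$. Let $X_1\to\PP_1$ be the space of lines in $\bigoplus_{v\in V_1}H^0(C_v,\FF\otimes\mathcal N_v)$.

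Let $\widetilde\PP\to\PP\times_\RR\RR_\Gamma$ be the torus bundle of trivialisations of $\mathcal N$ at the points $y_v$, and let $\widetilde Z\to Z$ be the induced torus bundle. Restriction of $\sigma$ defines a morphism $\widetilde Z\to X_1$ compatible with $\OO(1)$. Let $S$ be the closure of its image.

At the generic point of $S$, each $C_v$ is smooth and $\sigma|_{C_v}\neq0$. Let $z_v\geq0$ be the number of its zeros away from the half-edges, counted with multiplicity. At a node $y\in C_0\cap C_1$ the section $\sigma|_{C_1}$ vanishes, and as the node is balanced, it does so to order at least $1-\age_y\FF$. Therefore
$$
0\leq\sum_{v\in V_1}z_v\leq\deg\FF-\deg_0\FF,
$$
which is the first inequality of the statement.

Over a given point of $\RR_v$, the divisor of $\sigma|_{C_v}$ determines $\mathcal N_v$, and it determines $\sigma|_{C_v}$ up to a scalar. Since $\sum_{v\in V_1}(\dim\MM_v+1)=2g-2+N-D_0+g_1$, we obtain
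\begin{equation}\label{eq:dimS}
\dim S\leq\sum_{v\in V_1}\big(\dim\MM_v+z_v+1\big)-1\leq e_0-(D_0+\deg_0\FF)+g_1-1.
\end{equation}

\smallskip
\emph{Intersection with the zero section.} The smooth group scheme $\widetilde\PP\to\RR_\Gamma$ has a unit section $\tilde o$, and $o^![Z]=\tilde o^![\widetilde Z]$ by \cite[Section 6.5]{Ful}. The homomorphism $\widetilde\PP\to\PP_1\times_{\RR_1}\RR_\Gamma$ is surjective on fibres, hence smooth. Its kernel $K$ is thus smooth over $\RR_\Gamma$, and $\tilde o^!=o_K^!\,o_1^!$, where $o_K$ is the unit section of $K$.

By Lemma~\ref{lem:move} and \eqref{eq:dimS}, the class $\xi^i\cap o_1^![\widetilde Z]$ is represented by a cycle whose image in $S$, and hence in $\RR_1$, has dimension at most
$$
\dim S-g_1-i\leq e-(D_0+\deg_0\FF).
$$
Applying $o_K^!$ gives a cycle of dimension $e$ inside the same support. The components of its pushforward to $\RR_\Gamma$ satisfy the second inequality.
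\end{proof}

\subsection{Forgetting the light markings}\label{sec:light}

In the applications, the markings are $p_1,\ldots,p_n,q_1,\ldots,q_\ell$, and $m$ takes the value $-s-\mu_i$ at $p_i$. A block $\{p_i\}$ then contributes
$$
\Phi_{-\mu_i}(\psi_i)=\prod_{0\leq j<\mu_i/r}\Big(1-\frac{\mu_i-jr}{r}\psi_i\Big)^{-1}
$$
to Proposition~\ref{prop:wall}. For $\mu_i\leq r$ this is the factor appearing in \eqref{eq:Xi}. In general, partial fractions give a triangular change of basis, so that
\begin{equation}\label{eq:span}
\operatorname{span}_{\mathbb Q}\big\{\Phi_{-\mu_i'}(u)\big\}=\operatorname{span}_{\mathbb Q}\big\{(1-\mu_i'u/r)^{-1}\big\},\qquad 0<\mu_i'\leq\mu_i,\quad\mu_i'\equiv\mu_i \bmod r.
\end{equation}

For $\chi\geq0$, let $\MM_{g,n|\ell}$ be the Hassett space in which the $p_i$ have weight $1$ and the $q_j$ have very small weight. At a vertex $v$ of a dual graph, let $n_v\geq1$ be the number of half-edges and points $p_i$, and put $\chi_v=2g_v-2+n_v$. Stability gives $\chi_v\geq0$, and $\sum_v\chi_v=\chi$. For a coloured cycle we write
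$$
\chi_0=\sum_{v\in V_0}\chi_v,\qquad J_0=\{j\mid q_j\in C_0\},\qquad\text{so that}\quad D_0=\chi_0+|J_0|.
$$

\begin{lemma}\label{lem:forget}
Suppose that a coloured cycle over $\MM_{g,n|\ell}$ has $\rel W>0$ and non-zero pushforward to $\MM_{g,n}$. Then there is an integer $\gamma$ such that
$$
\rel W\leq\chi_0+\gamma,\qquad\gamma\leq g-1,\qquad2\gamma+1\leq\chi_0.
$$
\end{lemma}

\begin{proof}
Let $V_0'$ be the set of $v\in V_0$ with $\chi_v>0$, and put $\gamma=\sum_{v\in V'_0}(g_v-1)$. The map $W\to\MM_{g,n}$ is generically finite onto its image, and it factors through $\prod_{v\in V_1}\MM_v\times\prod_{v\in V'_0}\MM_{g_v,n_v}$. The second factor has dimension $\chi_0+\gamma$. This gives the first inequality and shows that $V'_0\neq\emptyset$. The other two follow from $\sum_vg_v\leq g$ and $n_v\geq1$.
\end{proof}

\section{The first family of relations}\label{sec:first}

\subsection{Setting}

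Let $r=ds$. We may assume that $r$ divides $s\chi+|\mu|+|\nu|$, as otherwise all terms of $\mathsf A_g(\mu,\nu)$ are zero. We work over $\MM_{g,n|\ell}$, with $m=-\nu_j$ at $q_j$. Then
\begin{equation}\label{eq:Qs}
\QQ^s\cong\OO\Big(\sum_i\mu_ip_i-\sum_j(s-\nu_j)q_j\Big),\qquad\deg\QQ=-\delta.
\end{equation}

\begin{lemma}\label{lem:block}
Let $J$ be a block with $t\geq2$ elements and $-s(t-1)\leq b_J<s$. Then $[(-u)^{1-t}G'_J(u)]_+$ equals $(-1/d)^{t-1}[b_J/s]_{t-1}$ if $b_J>0$, and is zero otherwise.
\end{lemma}

\begin{proof}
If $b_J\geq0$, then $\Phi_{b_J}=1$ and we read off the coefficient of $u^{t-1}$ in \eqref{eq:G}. If $b_J<0$, then $\Phi_{b_J}^{-1}$ is the product of the factors $1+(b_J+is)u/r$ over the multiples $i\geq0$ of $d$ with $b_J+is<0$. These indices satisfy $i\leq t-2$ and include $i=0$. So $G'_J$ is a polynomial of degree less than $t-1$.
\end{proof}

The lemma applies to blocks of light points, for which $b_J=s-\nu_J$. By Proposition~\ref{prop:wall}, $\ff_*\epsilon_*\mathsf C'$ is therefore given by the formula for $\mathsf A_g(\mu,\nu)$, with $\Phi_{-\mu_i}(\psi_i)$ in place of $(1-\mu_i\psi_i/r)^{-1}$. Lowering the $\mu_i$ by multiples of $r$ increases $\delta$ and does not decrease $w$. In view of \eqref{eq:span}, it is enough to prove the vanishing for $\ff_*\epsilon_*\mathsf C'$.

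\subsection{The dimension count}

The bundle of negative degree is $\QQ$, so we must control the other two factors of $\mathsf C'$. The next statement holds for arbitrary weights.

\begin{proposition}\label{prop:divisible}
Let $r=ds$, and suppose that the $m_i$ are non-positive and not all zero. Then $\mathsf C'\cap[\RR]$ is a linear combination of classes of coloured cycles such that
$$
\deg_0\QQ\leq\deg\QQ\qquad\text{and}\qquad d\cdot\rel W\geq D_0+\deg_0\QQ.
$$
\end{proposition}

\begin{proof}
Write $\mathsf C'=\mathsf D\cdot c(-R\pi_*\QQ;\frac1d)$, where $\mathsf D=c(-R\pi_*\LL)\,c(R\pi_*\LL^d;\frac1d)$. It suffices to study $\iota_\Gamma^*\mathsf D\cap[W]$ for a coloured cycle provided by Proposition~\ref{prop:support} with $\FF=\QQ$.

The restriction of $\LL$ to a node is torsion, so nodes do not contribute to rational Chern classes in the normalisation sequence. Thus $\iota_\Gamma^*\mathsf D=\mathsf D_0\cdot\phi^*\mathsf D_1$, where $\mathsf D_0$ and $\mathsf D_1$ are defined like $\mathsf D$, using $C_0$ and $\bigsqcup_{v\in V_1}C_v$ respectively.

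We claim that $\mathsf D_0$ acts by zero in degrees greater than
$$
\varrho=\rk R\pi_*(\LL^d|_{C_0})-\rk R\pi_*(\LL|_{C_0}).
$$
On any fibre $C$, the $s$-th power of $\omega\otimes L^{-d}$ is $\OO(\sum m_ix_i)$, which has no non-zero section. By duality $H^1(C,L^d)=0$, and so its quotient $H^1(C_0,L^d)$ vanishes too. Hence $H=R\pi_*(\LL^d|_{C_0})$ is a vector bundle.

Represent $R\pi_*(\LL|_{C_0})$ by $E_0\to E_1$ as before. On the zero locus of $\OO(-1)\to E_1$ in $\mathbb P(E_0)$, the power $\sigma^d$ is a nowhere vanishing section of $H\otimes\OO(d)$, because the fibres of $C_0$ are reduced. It follows that
$$
c_{\rm top}\big(H\otimes\OO(d)\big)\,c_{\rm top}\big(E_1\otimes\OO(1)\big)=0.
$$
Multiply by $\xi^i$ with $i\geq0$ and push forward. By \eqref{eq:bundle}, the result is $d^{\rk H}$ times the component of $\mathsf D_0$ of degree $\varrho+1+i$. This proves the claim.

Let $\alpha_y=\age_y\LL$. The bundles $\LL^d$ and $\QQ$ both have age $\beta_y=d\alpha_y-\lfloor d\alpha_y\rfloor$. From \eqref{eq:invariants} and \eqref{eq:RRoch},
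$$
\varrho=(d-1)\deg\LL|_{C_0}+\sum_y(\alpha_y-\beta_y),\qquad D_0+\deg_0\QQ=d\deg\LL|_{C_0}+\sum_y(1-\beta_y).
$$
Consequently
$$
(d-1)(D_0+\deg_0\QQ)-d\varrho=\sum_y\big(d-1-\lfloor d\alpha_y\rfloor\big)\geq0.
$$

By Lemma~\ref{lem:move}, the class $\phi^*\mathsf D_1\cap[W]$ is represented by cycles inside $W$ whose invariant $\rel$ is at least $\rel W$. Capping with $\mathsf D_0$ stays within their supports and lowers dimensions by at most $\varrho$. The resulting cycles have
$$
\rel\ \geq\ D_0+\deg_0\QQ-\varrho\ \geq\ \tfrac1d\,(D_0+\deg_0\QQ),
$$
as required.
\end{proof}

\subsection{Vanishing}

Take a coloured cycle from Proposition~\ref{prop:divisible}, of dimension $e$ and with non-zero pushforward to $\MM_{g,n}$. Put $\delta_0=-\deg_0\QQ$. Then $\delta_0\geq\delta>0$, so $C_0$ is non-empty. It either meets $C_1$ or contains all the $p_i$. In both cases \eqref{eq:invariants} and \eqref{eq:Qs} give the strict inequality
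$$
\sum_{j\in J_0}(s-\nu_j)>s\delta_0 .
$$
Hence $|J_0|-\delta_0\geq w_{s,0}(s-\nu,\delta_0)\geq w$, and so $d\cdot\rel W\geq\chi_0+w>0$. Lemma~\ref{lem:forget} gives $2\rel W\leq3\chi_0-1$. Eliminating $\chi_0$, we get
$$
(3d-2)e\geq(3d-2)\rel W\geq3w+1.
$$
Theorem~\ref{th:A} follows.

\section{The second family of relations}\label{sec:second}

\subsection{Setting}

We again work over $\MM_{g,n|\ell}$, now with $m=k_j$ at $q_j$. Thus
\begin{equation}\label{eq:Lr}
\LL^r\cong\omega\Big(\sum_ip_i\Big)^s\otimes\OO\Big(\sum_i\mu_ip_i-\sum_jk_jq_j\Big),\qquad\deg\LL=-\delta.
\end{equation}
By Proposition~\ref{prop:wall} and \eqref{eq:span}, the class $\mathsf B_g(\mu,k)$ is a linear combination of the classes $\ff_*\epsilon_*\mathsf C$ attached to tuples $\mu'\leq\mu$. These have at least the same $\delta$. So it is enough to prove the assertions for $\ff_*\epsilon_*\mathsf C$.

\subsection{Vanishing}

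Take a coloured cycle from Proposition~\ref{prop:support} with $\FF=\LL$, of dimension $e$ and with non-zero pushforward to $\MM_{g,n}$. Put $\delta_0=-\deg_0\LL\geq\delta$ and $h=|J_0|-\delta_0$. As before, $C_0$ is non-empty and either meets $C_1$ or contains all the $p_i$. From \eqref{eq:Lr} and Proposition~\ref{prop:support} we obtain
\begin{equation}\label{eq:twoineq}
k_{J_0}-s\chi_0>r\delta_0,\qquad\qquad e\geq\rel W\geq\chi_0+h.
\end{equation}

Since $0\leq\chi_0\leq\chi$, the number $k_{J_0}-s\chi_0$ is a sum of $(\chi_0+h)+\delta_0$ entries of $\hat k$. These entries are at most $r$, because $s\geq-r$. Therefore $\chi_0+h>0$, and
$$
e\geq\chi_0+h\geq w_{r,0}(\hat k,\delta_0)\geq w_{r,0}(\hat k,\delta).
$$
This gives (i).

Assume now $s\geq0$. Then $r|J_0|\geq k_{J_0}>r\delta_0$, so $h\geq1$. Comparing \eqref{eq:twoineq} with Lemma~\ref{lem:forget} gives $h\leq\gamma$. Hence $g\geq h+1$ and $\chi_0\geq2h+1$. The first inequality of \eqref{eq:twoineq} then yields $k_{J_0}>r\delta_0+(2h+1)s$, so that $h\geq w_{r,s}(k,\delta_0)\geq w$. We conclude that
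$$
g\geq w+1\qquad\text{and}\qquad e\geq\chi_0+h\geq3w+1.
$$
Finally, if all $k_j\leq2s$, any $h+\delta$ entries of $k$ have sum at most $r\delta+2sh$, so $w=\infty$. The proof of Theorem~\ref{th:B} is complete.

\section{Optimality}\label{sec:optimal}

\subsection{The coefficient of the fundamental class}

Take $g\geq2$ and $n=1$, and identify $\mu$ with its single part. Give all the markings, including $p_1$, very small weight. The fibre of $\MM_{g,\lambda}\to\MM_{g,1}$ over a smooth pointed curve $C$ is then $C^\ell$.

Suppose that $\mu\leq r$, and that every block with at least two elements containing $p_1$ contributes zero to Proposition~\ref{prop:wall}. Then $\mathsf C$ pushes forward to $\mathsf B_g(\mu,k)$, and $\mathsf C'$ to $\mathsf A_g(\mu,\nu)$. The coefficient of $[\MM_{g,1}]$ in these classes is $r^{2g-1}$ times the integral over $C^\ell$ of the corresponding Grothendieck--Riemann--Roch expression, which we now recall.

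Let $\eta_j$ be the point class of the $j$-th factor. Let $\alpha_{a,j},\beta_{a,j}$, for $1\leq a\leq g$, be the pullbacks from that factor of a symplectic basis of $H^1(C)$. For $t\in\mathbb Q^\ell$ set
$$
\eta_t=\sum_jt_j\eta_j,\qquad\theta_t=\sum_{a=1}^g\Big(\sum_jt_j\alpha_{a,j}\Big)\Big(\sum_jt_j\beta_{a,j}\Big).
$$
Suppose that $c_1(F)$ on $C\times C^\ell$ is the sum of $-\sum_jt_j[q_j]$ and a class pulled back from $C$. Then $\ch R\pi_*F=e^{-\eta_t}(\deg F+1-g-\theta_t)$, whence
\begin{equation}\label{eq:GRR}
c(-R\pi_*F;u)=(1-u\eta_t)^{g-1-\deg F}\exp\Big(\frac{u\theta_t}{1-u\eta_t}\Big).
\end{equation}
Each summand of $\theta_t$ has square zero, and a monomial integrates to zero unless every $\alpha_{a,j}$ in it is accompanied by $\beta_{a,j}$. So, for power series $Y,Y'$ in the $\eta_j$,
\begin{equation}\label{eq:theta}
\int_{C^\ell}Y'\exp(Y\theta_t)=\int_{C^\ell}Y'\Big(1+Y\sum_jt_j^2\eta_j\Big)^g.
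\end{equation}

\subsection{The range of dimensions}

For Theorem~\ref{th:C}(i), we rename $k'$ as $k$, so that $\ell=w+\delta$, and we put $g=w+1$. The definition of $w$ gives $\mu\geq1$, and its minimality gives $\mu\leq\min_jk_j-2s$. A block made of $p_1$ and a non-empty set $J$ of points $q_j$ has type $k_J-\mu\in[0,r|J|)$. Its series $\Phi_{k_J-\mu}$ is a polynomial of degree less than $|J|$, so the block contributes zero. With $t_j=k_j/r\in(0,1)$, formulae \eqref{eq:GRR} and \eqref{eq:theta} give
$$
\int_{C^\ell}\mathsf C=[\eta_1\cdots\eta_\ell]\,\Big(1-\sum_jt_j\eta_j\Big)^{\delta-1}\Big(1-\sum_jt_j(1-t_j)\eta_j\Big)^g.
$$
There are $\delta-1+g=\ell$ linear factors, and in each of them every $\eta_j$ has a negative coefficient. The result is therefore non-zero. Since $\dim\MM_{g,1}=3w+1$, this proves (i).

\medskip

For (ii), set
$$
w=d(3g-2)-(2g-1)\geq2,\qquad\ell=sw-1,\qquad\mu=1,\qquad\nu=(1,\ldots,1).
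$$
Then $\delta=(s-1)w-1\geq1$ and $\deg\LL=3g-2$. The inequality $(h+\delta)(s-1)>s\delta$ is equivalent to $h\geq w$, so $w=w_{s,0}(s-\nu,\delta)$. We also have $(3d-2)(3g-2)=3w+1$. A block with $t\geq2$ elements containing $p_1$ has type $-t\geq-s(t-1)$, and contributes zero by Lemma~\ref{lem:block}.

Put $\eta=\sum_j\eta_j$, $U_1=1+\eta/r$ and $U_2=1-(s-1)\eta/r$. We apply \eqref{eq:GRR} to $\LL$, $\LL^d$ and $\QQ$, for which all $t_j$ equal $-\frac1r$, $-\frac1s$ and $\frac{s-1}s$ respectively. With \eqref{eq:theta} we get
$$
\int_{C^\ell}\mathsf C'=\ell!\,[\eta^\ell]\ U_1^{(d-1)(3g-2)}\,U_2^{g-1+\delta}\Big(1+\frac{(1-d)\eta}{r^2U_1}+\frac{d(s-1)^2\eta}{r^2U_2}\Big)^g.
$$
This function of $\eta$ is a polynomial, because $\delta\geq1$ and either $d=1$ or $(d-1)(3g-2)\geq g$. As $\eta\to\infty$, the last bracket tends to $1/r\neq0$. So the degree of the polynomial is exactly $(d-1)(3g-2)+g-1+\delta=\ell$, and the integral is non-zero. This proves (ii), with $e=3g-2$.

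\subsection{The range of $(r,s)$}

Let $s<-r$, $g=n=1$, $\ell=0$ and $\mu=-s-r$, so that $\delta=1$. On $\MM_{1,1}$ we have $\kappa_1=\psi_1$. Using $\sum_{a=0}^{r-1}B_2(a/r)=\frac1{6r}$, Theorem~\ref{th:Chiodo} and \eqref{eq:shift} give
$$
\int_{\MM_{1,1}}\Omega^{(r,s)}_{1;-\mu}=\int_{\MM_{1,1}}\Big(1+\frac sr\psi_1\Big)\Omega^{(r,s)}_{1;s}=\frac{s}{24}-\frac1{24r}\neq0.
$$
By \eqref{eq:span}, some $\mathsf B_1(\mu',\emptyset)$ with $\mu'\leq\mu$ has non-zero integral. This proves (iii).

\medskip

Part (iv) follows from an evaluation in genus zero.

\begin{lemma}\label{lem:genus0}
Let $r,s\geq1$ and $\ell\geq2$. Let $\nu_1,\ldots,\nu_\ell$ be positive integers with $\nu_i+\nu_j\geq s$ for $i\neq j$, such that $\mu=r+s-|\nu|>0$. Then
$$
H(\nu):=r^\ell\int_{\MM_{0,1+\ell}}\Omega^{(r,s)}_{0;-\mu,s-\nu}=\prod_{i=0}^{\ell-2}(r-is).
$$
\end{lemma}

\begin{proof}
Give $p_1$ weight $1$ and each $q_j$ weight $\frac1{\ell-1}$. The Hassett space is $\mathbb P^{\ell-2}$, with hyperplane class $\psi_1$, and all its curves are smooth. As $\deg\LL=1$, the bundle $\pi_*\LL$ is an extension of $\LL|_{p_1}$ by $\LL(-p_1)|_{p_1}$. Hence
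$$
\mathsf C=\Big(1-\frac\mu r\psi_1\Big)^{-1}\Big(1-\frac{\mu-r}r\psi_1\Big)^{-1}.
$$
A block with $|J|\geq2$ has type $b=s-\nu_J\in(-r,0]$. Then $\Phi_b=(1+bu/r)^{-1}$ and $[(-u)^{1-|J|}\Phi_b]_+=(b/r)^{|J|-1}\Phi_b$. Integrating Proposition~\ref{prop:wall} gives
$$
\sum_{\JJ\in\Pi_\ell,\ |\JJ|\geq2}H\big((\nu_J)_{J\in\JJ}\big)\prod_{J\in\JJ}(s-\nu_J)^{|J|-1}=\mu^{\ell-1}-(\mu-r)^{\ell-1}.
$$
The merged tuples satisfy the same hypotheses, so this determines $H$ by induction on $\ell$. Since $\mu-r=s-|\nu|$, it remains to check that
$$
\sum_{\JJ\in\Pi_\ell}\ \prod_{i=0}^{|\JJ|-2}(r-is)\prod_{J\in\JJ}(s-\nu_J)^{|J|-1}=(r+s-|\nu|)^{\ell-1}.
$$
Both sides are polynomials in $r$. For $r+s=Ms$ with $M$ a positive integer, the equality is the case $z_a=s$, $x_j=-\nu_j$ of Hurwitz's identity \cite{Hur}
$$
\sum_{J_1\sqcup\cdots\sqcup J_M=\{1,\ldots,\ell\}}\ \prod_{a=1}^Mz_a(z_a+x_{J_a})^{|J_a|-1}=|z|\,(|z|+|x|)^{\ell-1},
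$$
in which the sets $J_a$ may be empty.
\end{proof}

Suppose that $s\geq2$ does not divide $r$. Take $\ell=\lceil r/s\rceil+1$ and $\nu=(1,s-1,\ldots,s-1)$. Then $\mu=r-(\ell-1)s+s+\ell-2$ lies in $\{1,\ldots,r\}$, and $\mu+|\nu|=r+s<s\ell$. By Lemma~\ref{lem:genus0}, we have $\int\Xi_0(\mu;s-\nu)=r^{-\ell}H(\nu)\neq0$. This finishes the proof of Theorem~\ref{th:C}.

\section{Vanishing of single $\Omega$-integrals}\label{sec:single}

We now give all markings weight $1$, and take $m=b_j-s$ at $q_j$. Lowering the $\mu_i$ only strengthens the conclusions of Theorem~\ref{th:D}. By \eqref{eq:span}, we may thus assume that $\int_\RR\mathsf C\neq0$.

For (i), Proposition~\ref{prop:support} provides a coloured cycle of dimension zero. It satisfies
\begin{equation}\label{eq:zero}
\deg_0\LL\leq\deg\LL,\qquad\qquad D_0+\deg_0\LL\leq0.
\end{equation}
Let $K$ be a connected component of $C_0$, of arithmetic genus $g_K$. Let $J_K$ index the points $q_j$ on $K$, and let $n_K\geq1$ count the points $p_i$ and the points of $C_0\cap C_1$ on $K$. Denote by $d_K\in\mathbb Z$ the contribution of $K$ to $\deg_0\LL$. Its contribution to $D_0+\deg_0\LL$ is the integer
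$$
e_K=2g_K-2+n_K+|J_K|+d_K.
$$
As $n_K\geq1$, we have $rd_K>s(2g_K-2+n_K+|J_K|)-\sum_{j\in J_K}b_j$. This can be rewritten as
$$
re_K>(r+s)(2g_K-2+n_K)+\tau_{J_K}.
$$

By hypothesis $r+s\geq0$ and $\tau_j\geq\max(s,0)$. If $(g_K,n_K)\neq(0,1)$, it follows that $e_K>0$. If $(g_K,n_K)=(0,1)$, stability gives $|J_K|\geq2$, so $re_K>\tau_{J_K}-r-s\geq-r$ and $e_K\geq0$.

Now \eqref{eq:zero} forces $e_K=0$ for every $K$. Each $K$ therefore has $(g_K,n_K)=(0,1)$, $\tau_{J_K}<r+s$ and $d_K=1-|J_K|$. The sets $J_K$, completed by singletons, form an $(r+s)$-packing of $\tau$. Its number of blocks is
$$
\ell+\deg_0\LL\leq\ell+\deg\LL=\frac{s\chi+|\mu|+|\tau|}{r}.
$$

For (ii), Proposition~\ref{prop:wall} gives $\epsilon_*\mathsf C'=\epsilon_*\mathsf C$, since all weights are $1$. Proposition~\ref{prop:divisible} then yields \eqref{eq:zero} with $\QQ$ in place of $\LL$. As $\QQ^s\cong\OO(\sum\mu_ip_i-\sum b_jq_j)$, the same computation applies with $(s,0)$ in place of $(r,s)$. This establishes Theorem~\ref{th:D}.

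\medskip

Two special cases of (i) make the link with \cite{JPT}. If $b_i+b_j\leq r+s$ for all $i\neq j$, the only packing consists of singletons. Under the hypotheses of (i) on $s$ and $b$, we thus have
$$
s(2g-2+n+\ell)+|\mu|<|b|\quad\text{and}\quad\max_{i\neq j}(b_i+b_j)\leq r+s\qquad\Longrightarrow\qquad\int_{\MM_{g,n+\ell}}\Xi_g(\mu;b)=0.
$$
For $s=0$ these are the negativity and boundedness conditions.

Next, let $s=0$ and $0<b_j<r$. Every block of a packing then has $\tau_J\leq r-1$. A non-zero integral therefore requires $|\tau|\leq(r-1)(|\mu|+|\tau|)/r$. So the integral vanishes when $(r-1)|\mu|+|b|<r\ell$, which is the strong negativity condition.

\end{document}
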